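\documentclass[12pt]{article}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\Nb}{\mathcal N}
\DeclareMathOperator{\supp}{supp}
\begin{document}

\begin{flushleft}
{\LARGE\textbf{Zero degeneracy of Barab\'asi--Albert networks}}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine when zero is an eigenvalue of the adjacency matrix of a Barab\'asi--Albert network grown with $m$ links per node. For $m\le3$, a positive fraction of the eigenvalues equal zero. For every fixed $m\ge4$, the matrix is nonsingular with probability tending to one. The paper has three parts: (a) an exact variational formula for the density of zero eigenvalues, (b) its dependence on the average degree and (c) the passage from vanishing density to the absence of even one zero eigenvalue.
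\end{abstract}

{\bf A peak at zero is a familiar feature of the spectra of scale-free networks. It has been linked to duplicated nodes, to hubs and to sparseness, and it is seen to weaken as the average degree grows. We prove that in the Barab\'asi--Albert model this degeneracy ends at a definite point. It is proportional to the network size at average degrees 2, 4 and 6, and it is absent from average degree 8 onwards, although the degree exponent is the same throughout.}

\section{Introduction}

A network $G_N$ on the nodes $[N]=\{1,\dots,N\}$ is described by its adjacency matrix $A_N$, whose $(i,j)$ entry is $1$ if $i$ and $j$ are linked and $0$ otherwise. Its zero degeneracy is $Z_N=\dim\ker A_N$. We write $\Nb(S)$ for the set of all nodes with a neighbour in $S$, and ``whp'' for ``with probability tending to one as $N\to\infty$''.

We use the Barab\'asi--Albert (BA) model \cite{BA} in its sequential form \cite{BBCS}. Node $2$ sends $m$ links to node $1$. Each later node sends $m$ links, one after another, to earlier nodes chosen with probability proportional to their current degree. Repeated links count in the degrees during growth and are merged in $A_N$. The average degree tends to $\langle k\rangle=2m$.

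The review by Sarkar and Jalan \cite{SJ} traces zero eigenvalues to complete and partial duplication of nodes. It reports numerical work \cite{YJ} in which the peak at zero flattens as $\langle k\rangle$ runs through $2,4,6,8$, and it names the power-law degree sequence as a probable cause of the peak. This leaves open how large $Z_N$ is and whether it ever vanishes.

Rigorous results concern mostly other models. The rank is known up to $o(N)$ for Erd\H os--R\'enyi networks and broad classes of configuration models \cite{BLS,HMZ}, and for preferential attachment trees \cite{BES,Janson}. Nonsingularity at bounded average degree is more delicate. It holds for random regular graphs \cite{Huang,Meszaros}, with a recent expansion of the singularity probability in \cite{reg}, and for $k$-cores of Erd\H os--R\'enyi networks with $k\ge3$ \cite{FKSS}. The exact rank of sparse Erd\H os--R\'enyi networks is found in \cite{GKSS}. For BA networks, recent spectral work treats the normalized Laplacian \cite{Kharouf} and the dense regime \cite{MR}. The closest combinatorial result, for the version with loops, is that a perfect matching exists whp for $m\ge1260$ and does not for $m=2$ \cite{FPPR}. We know of no earlier proof of nonsingularity for any fixed $m$.

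To state the result, consider continuous functions $X,Y,U,V\ge0$ on $[0,1]$ with $X,Y\le x$. For $x>0$ put
\[
\phi=\frac{x-Y}{x+V},\qquad \psi=\frac{x-X}{x+U},\qquad w=\frac{x}{x+V},\qquad z=\frac{x}{x+U}.
\]
These four quantities lie in $[0,1]$. We call $(X,Y,U,V)$ a \emph{solution} if
\begin{equation}\label{bvp}
X(x)=\int_0^x w\phi^m,\quad U(x)=\int_x^1 w\phi^{m-1},\quad
Y(x)=\int_0^x z\psi^m,\quad V(x)=\int_x^1 z\psi^{m-1},
\end{equation}
and we set $p=\phi(1)=1-Y(1)$ and $q=\psi(1)=1-X(1)$.

\begin{theorem}
Fix $m\ge1$.
\begin{itemize}
\item[(a)] $Z_N/N$ converges in probability to $\nu_m=\max\,(p^m+q^m-1)$, where the maximum is over all solutions.
\item[(b)] $\nu_1>0.4$, $\nu_2>0.06$ and $\nu_3>0.004$.
\item[(c)] If $m\ge4$, then $Z_N=0$ whp.
\end{itemize}
In particular, $A_N$ is nonsingular whp if and only if $m\ge4$.
\end{theorem}

Section 2 proves (a) by adapting the cavity method for matchings and ranks \cite{ZM,BLS,BLS2}. Section 3 analyses Eq.~\eqref{bvp}. Section 4 proves the main assertion (c). As in \cite{CTV,FKSS}, we add nodes one by one and show that the degeneracy drifts to zero. In \cite{FKSS} the drift comes from added nodes of large degree, whereas our new nodes have only $m$ links. The main new ingredient, Lemma~\ref{flat}, is an entropy argument which shows that so few links suffice.

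\section{Density of zero eigenvalues}

Up to an error $o(N)$, the degeneracy is determined by the local structure of the network. We first recall this structure, and then bound $Z_N$ from both sides.

\subsection{Local structure and rank}

Give node $i$ the position $\sqrt{i/N}$. With these marks, $G_N$ converges locally in probability to the P\'olya point tree \cite{BBCS,GHHR}, defined as follows. The position of the root $o$ has density $2x$ on $[0,1]$. A node at $x$ has $r$ \emph{old} children, placed independently and uniformly in $[0,x]$. Its \emph{young} children form a Poisson process of intensity $\Gamma/x$ on $[x,1]$, where $\Gamma$ is an independent Gamma$(k,1)$ variable. The pair $(r,k)$ is $(m,m)$ for the root, $(m,m+1)$ for an old node and $(m-1,m)$ for a young node.

As a local limit, this tree obeys the mass transport principle \cite{AL}: under any rule that does not refer to the root, the expected masses sent and received by the root are equal. The mean degree of the root is $2m$, so the degrees of $G_N$ are uniformly integrable.

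\begin{lemma}\label{rank}
Whp, uniformly over sets $F$ of rows and $F'$ of columns,
\[
\dim\ker A_N[F,F']\le\max_{S\subseteq F'}\bigl(|S|-|\Nb(S)\cap F|\bigr)+o(N).
\]
\end{lemma}

\begin{proof}
This is a standard comparison, using the integrality idea of \cite{Luck}. Let $B$ be the bipartite graph of the submatrix and $\mu(B)$ its matching number. By the defect form of Hall's theorem, it suffices to bound the nullity of $B$ by $|B|-2\mu(B)+o(N)$. Delete the copies of nodes that have degree above $\Delta$ or lie on a cycle of length at most $2g$. Both sides change by $O(N/\Delta)+o(N)$.

The characteristic and matching polynomials of the remaining graph, again called $B$, have equal power sums of roots up to order $2g$. Their roots lie in $[-\Delta,\Delta]$ \cite{Godsil}. The matching polynomial has $|B|-2\mu(B)$ zero roots. The product of its other roots is a nonzero integer, so at most $|B|\ln\Delta/\ln(1/t)$ of them lie in $(-t,t)$ for $t<1$. Summing $(1-\lambda^2/\Delta^2)^g$ over the roots bounds the nullity by
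\[
|B|-2\mu(B)+|B|\Bigl(\frac{\ln\Delta}{\ln(1/t)}+(1-t^2/\Delta^2)^g\Bigr).
\]
Take $\Delta$ large, then $t$ small, then $g$ large.
\end{proof}

\subsection{The cavity equations}

Suppose that children independently send a signal $J$ to their parent, with probability $Y'(y)$ for an old child at $y$ and $-V'(y)$ for a young one. Averaging over $\Gamma$, a node at $x$ receives no $J$ with probability $(1-Y/x)^r(1+V/x)^{-k}$. This equals $\phi^m$ for the root, $w\phi^m$ for an old node and $w\phi^{m-1}$ for a young node. Define a signal $I$ in the same way from $X$ and $U$. Then Eq.~\eqref{bvp} is the consistency condition for the rule
\begin{equation}\label{rule}
\text{send $I$ iff no child sends $J$},\qquad \text{send $J$ iff no child sends $I$}.
\end{equation}

\begin{lemma}\label{identity}
For every solution, $\phi,\psi,w,z$ are nondecreasing, and
\[
\PP(o\text{ receives no }J)-\PP(o\text{ receives at least two }I)=p^m+q^m-1 .
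\]
\end{lemma}

\begin{proof}
Differentiation gives
\[
x\phi'=w\bigl[1-\phi+z\psi^{m-1}(\phi-\psi)\bigr]\ge0,\qquad xw'=w\bigl[1-w+wz\psi^{m-1}\bigr]\ge0,
\]
and symmetric formulas for $\psi$ and $z$. Put $E=\phi^m+\psi^m$, $a=X+U$ and $b=Y+V$. Then $a'=-w\phi^{m-1}(1-\phi)$, $b'=-z\psi^{m-1}(1-\psi)$ and $xE'=-m(a+b)'$.

The function $(x-Y)(x+U)-(x-X)(x+V)$ has derivative $a-b$. Hence $\int_0^1(a-b)=p-q=a(1)-b(1)$, which says that $\int_0^1xa'=\int_0^1xb'$.

A root at $x$ receives exactly one $I$ with probability $m\psi^{m-1}(X+\psi U)/(x+U)=-mb'$. The required difference is therefore
\[
\int_0^1 2x\,(E-1-mb')\,dx=\int_0^1(2xE+x^2E')\,dx-1=E(1)-1.\qedhere
\]
\end{proof}

\subsection{Lower bound}

Fix a solution. On directed links define
\[
i^{d+1}_{u\to v}=\prod_{s\sim u,\,s\ne v}(1-j^d_{s\to u}),\qquad
j^{d+1}_{u\to v}=\prod_{s\sim u,\,s\ne v}(1-i^d_{s\to u}).
\]
Start from $(i^0,j^0)=(X',Y')$ if $u$ is older than $v$ and from $(-U',-V')$ otherwise, evaluated at the position of $u$. By Eq.~\eqref{bvp}, the values directed towards the root are bounded martingales as the tree is revealed generation by generation. They converge almost surely, and so, by the recursion, do all the others. Denote the limits by $i$ and $j$.

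Let $f(u)=\prod_{s\sim u}(1-j_{s\to u})$. Let $g(o)$ be the probability of at least two successes in independent trials with parameters $i_{u\to o}$, $u\sim o$. For every neighbour $u$ of $o$,
\[
f(u)=i_{u\to o}\Bigl(1-\prod_{s\sim o,\,s\ne u}(1-i_{s\to o})\Bigr)\le g(o).
\]
The martingales keep their means, and different subtrees are conditionally independent. Lemma~\ref{identity} thus gives $\EE[f(o)-\max_{u\sim o}f(u)]\ge p^m+q^m-1$.

The depth-$d$ approximation $f_d$ is also defined on $G_N$. Let $S_\theta=\{f_d>\theta\}$. Since $Z_N\ge|S|-|\Nb(S)|$ for every $S$,
\[
Z_N\ge\int_0^1\bigl(|S_\theta|-|\Nb(S_\theta)|\bigr)d\theta=\sum_v\Bigl(f_d(v)-\max_{u\sim v}f_d(u)\Bigr).
\]
Letting $N\to\infty$ and then $d\to\infty$ shows that $Z_N/N\ge p^m+q^m-1-o(1)$ whp.

\subsection{Upper bound}\label{upper}

For $t>0$, iterate on the tree the monomer--dimer recursion \cite{BLS2}
\begin{equation}\label{md}
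R_{u\to v}=\Bigl(t+\sum_{s\sim u,\,s\ne v}R_{s\to u}\Bigr)^{-1},
\end{equation}
starting from $0$. Even and odd iterates converge monotonically to limits $R^-\le R^+$. Send mass $R^+_{u\to v}R^-_{v\to u}/(1+R^+_{u\to v}R^-_{v\to u})$ from $u$ to $v$. With $\Sigma^\pm=\sum_{v\sim o}R^\pm_{v\to o}$, the root sends $\Sigma^-/(t+\Sigma^-)$ and receives $\Sigma^+/(t+\Sigma^+)$. Mass transport forces $R^-=R^+=:R$. Define link weights and loads by
\[
\omega_{uv}=\frac{R_{u\to v}R_{v\to u}}{1+R_{u\to v}R_{v\to u}}=\frac{R_{v\to u}}{t+\sum_{s\sim u}R_{s\to u}},\qquad \ell_u=\sum_{v\sim u}\omega_{uv}\le1 .
\]

Let $t\to0$ along a sequence for which the tree, marked by $R\in[0,\infty]$ and $\omega\in[0,1]$, converges in law. The limit obeys mass transport and Eq.~\eqref{md} with $t=0$. We may also assume, for each of the two types, that the joint law of a uniform position and the value sent from it converges. Then the values sent by different children remain conditionally independent in the limit. The signals $I=\{R=\infty\}$ and $J=\{R>0\}$ obey rule \eqref{rule}, so they define a solution. It has $p\le q$, because $I$ implies $J$.

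Let $S_0$ be the set of nodes receiving no $J$, and $S_2$ the set receiving at least two $I$. Nodes outside $S_0$ have load $1$. By rule \eqref{rule}, all neighbours of $S_0$ lie in $S_2$. A node of $S_2$ puts weight only on links along which it receives $I$, and these lead to $S_0$. Mass transport gives $\EE[\ell_o;\,o\in S_0]=\PP(o\in S_2)$, and so
\begin{equation}\label{defect}
0\le\EE[1-\ell_o]=\PP(o\in S_0)-\PP(o\in S_2)=p^m+q^m-1 .
\end{equation}

On $G_N$, define symmetric weights by the first formula for $\omega$, using $d$ iterations of Eq.~\eqref{md}. Let $S,T$ be sets with $\Nb(S)\cap T=\emptyset$. Call an ordered adjacent pair $(u,v)$ \emph{slack} if $u\notin S$ and $v\notin T$. Then
\begin{equation}\label{slack}
0\le\sum_{(u,v)\text{ slack}}\omega_{uv}=\sum_u\ell_u\bigl(1-1_S(u)-1_T(u)\bigr)\le N-|S|-|T|+\sum_u|1-\ell_u| .
\end{equation}
Taking $T=[N]\setminus\Nb(S)$ and using Lemma~\ref{rank}, we get $Z_N\le\sum_u|1-\ell_u|+o(N)$. Let $N\to\infty$, then $d\to\infty$, then $t\to0$. By uniform integrability of the degrees, $N^{-1}\sum_u|1-\ell_u|$ tends to the quantity in Eq.~\eqref{defect}. This proves part (a).

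\section{Dependence on the average degree}

Equation~\eqref{bvp} always has the two trivial solutions with $\{p,q\}=\{0,1\}$, whose value is $0$. We show that they are beaten for $m\le3$, while for $m\ge4$ every solution with $p,q>0$ is strictly worse.

\subsection{Average degree at most six}

We look for a solution with $X=Y$ and $U=V$. Let $w(\phi)$ solve the Riccati equation
\begin{equation}\label{riccati}
(1-\phi)\frac{dw}{d\phi}=1-w+\phi^{m-1}w^2,\qquad w(0)=0 .
\end{equation}
Then $w\ge\phi$, and $w$ first reaches $1$ at some $\phi=p<1$. Define $x$ by $d\ln x/d\phi=1/(w(1-\phi))$ and $x(p)=1$. Differentiation shows that $X=Y=x-x\phi/w$ and $U=V=x/w-x$ solve Eq.~\eqref{bvp}. Hence $\nu_m\ge2p^m-1$.

For $m=1$, separation of variables gives $p=1-e^{-2\pi/(3\sqrt3)}>0.7$. For $m=2,3$ we use comparison: a function $\phi(1+r(\phi))$ lies above $w$ as long as
\begin{equation}\label{super}
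(1-\phi)(\phi r)'+\phi r\ge\phi^{m+1}(1+r)^2 .
\end{equation}

For $m=2$ take $r=\phi^3/(4(1-\phi))$. Condition \eqref{super} becomes $\phi^2(2+r)\le2$. On $[0,0.73]$ we have $r<0.361$, so the condition holds and $\phi(1+r)<1$. Thus $p>0.73$.

For $m=3$ take $r=\phi^4(19-9\phi)/(90(1-\phi))$. Condition \eqref{super} becomes
\[
5-21\phi+36\phi^2\ge\phi^4(19-9\phi)(2+r).
\]
On $(0,0.8]$ we may replace $2+r$ by its upper bound $2.27$. After division by $\phi^3$, the left side decreases and the right side increases. It is therefore enough to check $\phi=0.8$, where the undivided sides are $11.24$ and less than $10.98$. Since $\phi(1+r)<0.999$ at $\phi=0.795$, we get $p>0.795$. These three bounds on $p$ prove part (b).

\subsection{Average degree at least eight}

\begin{lemma}\label{ode}
If $m\ge4$, every solution with $p,q>0$ has $p^m+q^m<1$.
\end{lemma}

\begin{proof}
Suppose otherwise, and assume by symmetry that $p\ge q$. Then $s=1-p^m\le\min(1/2,q^m)$. By Lemma~\ref{identity}, $X$ and $Y$ are convex, so $X\le(1-q)x$ and $Y\le(1-p)x$.

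\emph{Case 1: $q\ge0.65$.} Put $d=1-q$, $\kappa=\max_{[0,1]}\phi^{m-1}(1-\phi)$, $c=d+\kappa$ and $y=(1-x)/x$. Note that $(m+1)\kappa\le135/256<0.53$. We have $X+U\le d+\kappa(1-x)=x(d+cy)$. With $r=1-X/x\in[q,1]$ this gives
\[
z\psi^m\ge\frac{r^m}{(r+d+cy)^{m+1}}\ge\frac{h\,q^m}{(1+cy)^{m+1}},\qquad h=\min\Bigl(1,\frac{1+4d^2}{1+d}\Bigr).
\]
For the second inequality, the middle expression is unimodal in $r$, so it suffices to check $r=q$ and $r=1$. At $r=1$ we use $(1-d^2)^{-m}\ge1+4d^2$. Here $h\ge0.944$ always, and $h=1$ for $d\ge1/4$.

Substitute $u=1/(1+cy)$, integrate by parts, and apply Jensen's inequality with weight $u^m(1-u)$:
\[
\int_0^1\frac{dx}{(1+cy)^{m+1}}=\int_0^1\frac{(m+1)u^m(1-u)}{1-u+cu}\,du\ge\frac{m+3}{(m+2)(2+(m+1)c)} .
\]
On the other hand, $\int_0^1z\psi^m=1-p=s/\sigma\le q^m/\sigma$, where $\sigma=\sum_{i=0}^{m-1}(1-s)^{i/m}$. This function is concave in $s$. It equals $m$ at $s=0$ and is at least $m/(2\ln2)+1/4$ at $s=1/2$. Hence $\sigma\ge m(1-0.56s)+s/2$, and we obtain
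\[
h\,\frac{m+3}{m+2}\bigl(m(1-0.56s)+s/2\bigr)\le2.53+(m+1)d .
\]
For fixed $s$ and $d$, the left side minus the right side increases with $m$. So the inequality also holds with $m=4$:
\[
\tfrac76\,h\,\bigl(4-1.74\min(\tfrac12,q^4)\bigr)\le2.53+5(1-q).
\]
For $q\ge0.84$ the left side exceeds $3.44$ and the right side is at most $3.33$. For smaller $q$, use the constant lower bounds on $h$ shown below. The left side is then concave in $q$, and it exceeds the right side at both ends of each interval. This is a contradiction.
\[
\begin{array}{c|c|c|c}
\text{interval of }q&h\ge&\text{left side exceeds}&\text{right side}\\\hline
{[0.65,\,0.75]}&1&4.30,\ \ 4.02&4.28,\ \ 3.78\\
{[0.75,\,0.84]}&0.944&3.79,\ \ 3.45&3.78,\ \ 3.33
\end{array}
\]

\emph{Case 2: $q<0.65$.} Now $1-p\le-\frac1m\ln(1-q^m)\le1.11\,q^m/m\le1/(m+1)$. Put $\theta=0.9q$ and $\rho=(m-1)/(m\theta)\ge1$. Young's inequality $\psi^{m-1}\le\theta^{m-1}/m+\rho\psi^m$ gives
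\[
Y+V\le\rho(1-p)+(1-x)\theta^{m-1}/m .
\]
Let $u=(q/0.65)^3$. Then $(m+1)\rho(1-p)\le0.32u$ and $(m+1)\theta^{m-1}/m\le0.28u$. Since $Y/x\le1/(m+1)$,
\[
w\phi^m=\frac{(1-Y/x)^m}{(1+V/x)^{m+1}}\ge e^{-(m+1)(Y+V)/x}\ge e^{-ug(x)},\qquad g(x)=\frac{0.6}{x}-0.28 .
\]
Consequently $q\le F(u):=\int_0^1(1-e^{-ug(x)})\,dx$.

The exponential integrals $E_1(0.6)=0.4543\ldots$ and $E_2(0.6)=0.2761\ldots$ \cite{AS} give
\[
F(1)=1-e^{0.28}E_2(0.6)<0.64,\qquad F'(1)=e^{0.28}\bigl(0.6E_1(0.6)-0.28E_2(0.6)\bigr)>0.25 .
\]
Moreover, $\tau\mapsto F(e^\tau)$ is the distribution function of $\ln\xi-\ln g(x)$, with $\xi$ standard exponential and $x$ uniform and independent. Both logarithms have log-concave densities; that of $\ln g(x)$ is $0.6e^\tau/(e^\tau+0.28)^2$ on $\tau\ge\ln0.32$. Log-concavity is preserved by convolution and integration \cite{Prekopa}, so $\ln F(e^\tau)$ is concave. Its slope at $0$ exceeds $1/3$. Therefore $q\le F(u)\le0.64\,u^{1/3}<q$, a contradiction.
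\end{proof}

Apply the lemma to the solution of Section~\ref{upper}. By Eq.~\eqref{defect} it has $p=0$. This forces $z\psi^m\equiv1$ and $\phi\equiv0$, that is, $0<R<\infty$ on every link. So for $m\ge4$, in the limit $t\to0$,
\begin{equation}\label{positive}
\ell_o=1\quad\text{and}\quad\omega_{ov}>0\ \text{ for all }v\sim o,\qquad\text{almost surely}.
\end{equation}
We now know that $Z_N=o(N)$ for $m\ge4$. The next section uses the positivity of the weights to remove the remaining zero eigenvalues.

\section{Absence of zero eigenvalues}

From now on $m\ge4$. We use the urn representation \cite[Theorem 2.1]{BBCS}. Let $\xi_1=1$ and let $\xi_j\sim\mathrm{Beta}(m,(2j-3)m)$, $j\ge2$, be independent. Put $W_k=\prod_{j=2}^k(1-\xi_j)^{-1}$, $\gamma_j=\xi_jW_j$ and $\pi_k(j)=\gamma_j/W_k$ for $j\in[k]$. Given the $\xi_j$, all targets are independent, and those of node $k+1$ have law $\pi_k$.

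Since $\EE\xi_j=1/(2j-2)$ and $\EE\xi_j^2=O(j^{-2})$, the ratio $W_k/\sqrt k$ has a finite positive limit almost surely. Hence $\gamma_j\asymp(j\xi_j)/\sqrt j$. The strong law gives $\sum_{j\le k}(j\xi_j)^r=O(k)$ for $r=-1,1,5/3,2,3$. By H\"older's inequality and partial summation, there is almost surely a $C$ such that, for all $k\ge s\ge1$ and $S\subseteq[k]$,
\begin{gather}
C^{-1}\le W_k/\sqrt k\le C,\qquad C^{-1}(|S|/k)^2\le\pi_k(S)\le C(|S|/k)^{2/5},\label{w1}\\
\sum_{s<j\le k}\gamma_j^2\le C\ln\frac{ek}s,\qquad\sum_{j>s}\gamma_j^3\le\frac C{\sqrt s},\qquad\sum_{j\le k}\frac{\gamma_j}{j^{2/5}}\le Ck^{1/10}.\label{w2}
\end{gather}
It suffices to prove (c) conditionally on these bounds holding with a fixed large $C$. Statements that hold whp survive this conditioning. Below, probabilities involving targets are computed given the $\xi_j$, and the constants $c,C>0$ may change from line to line.

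\subsection{Expansion}

The first lemma rules out complete and partial duplication within small sets.

\begin{lemma}\label{small}
There is $\eta_0>0$ such that whp, for all $k\in[N/2,N]$, every nonempty $S\subseteq[k]$ with $|S|\le\eta_0N$ contains a node with two neighbours in $G_k$ that are adjacent to no other node of $S$. In particular, $|\Nb(S)|\ge2|S|$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by removing one node at a time. Put $s=|S|$ and $K=(N/s)^{1/10}$, and take $\eta_0$ small.

Suppose first that at least half of $S$ lies in $[1,Ks]$. For $N/4<i\le N/2$, Eq.~\eqref{w1} gives $c(s/N)^{13/20}\le\pi_{i-1}(S)\le1/2$. By Chernoff's bound, more than $(m+1)s$ such nodes $i$ send exactly one link to $S$, except with probability $\exp(-cs(N/s)^{7/20})$. This allows a union bound over all $s$ and $S$. At most $ms$ of these nodes receive a link from $S$. So more than $s$ of them have exactly one neighbour in $S$, and two share that neighbour.

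Now suppose that more than half of $S$ lies above $Ks$. Call a link sent from $S$ \emph{good} if its target receives no other link from $S$ and sends none to $S$. If $S$ violates the lemma, each of its nodes other than node $1$ sends at least $m-1\ge3$ bad links. Assign each bad link to the first class that applies:
\begin{itemize}
\item[(i)] its target is in $S\cup[s]$;
\item[(ii)] it shares its target with another link from $S$;
\item[(iii)] its target sends a link to $S$.
\end{itemize}
Let $f(i)=\min(1,s/i)^{2/5}$. A link from $i$ satisfies (i) with probability at most $Cf(i)$.

The links of class (ii) can be partitioned into pairs and triples, each with a common target above $s$. Choosing the partition costs at most a factor $ms$ per pair and $(ms)^2$ per triple, besides an overall $C^s$. By Eq.~\eqref{w2}, a pair sent by $i,i'$ and a triple sent by $i,i',i''$ then contribute at most
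\[
\frac{Cs\ln(e\min(i,i')/s)}{\sqrt{ii'}}\le Cf(i)f(i'),\qquad \frac{Cs^{3/2}}{\sqrt{ii'i''}}\le Cf(i)f(i')f(i'').
\]

Targets in class (iii) are distinct and outside $S$. Their links are thus independent of each other and of the links sent by $S$. A link of this class from $i$ contributes at most $m\sum_{s<j<i}\pi_{i-1}(j)\pi_{j-1}(S)\le Cf(i)$.

Summing over the assignments of classes, $S$ violates the lemma with probability at most $C^s\prod_{i\in S}f(i)^3$. The sum of this bound over the sets considered is at most
\[
\frac{C^sK^{-s/20}}{s!}\Bigl(\sum_{i\ge1}\min(1,s/i)^{11/10}\Bigr)^s\le\bigl(C(s/N)^{1/200}\bigr)^s ,
\]
and the sum of these terms over $1\le s\le\eta_0N$ is $o(1)$.
\end{proof}

For large sets, Hall's condition holds with a linear margin.

\begin{lemma}\label{large}
There is $c_0>0$ such that whp all $S,T\subseteq[N]$ with $\Nb(S)\cap T=\emptyset$ and $|S|,|T|\ge\eta_0N$ satisfy $|S|+|T|\le(1-c_0)N$.
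\end{lemma}

\begin{proof}
We first show that, for some $\delta>0$, all such $S,T$ have more than $2\delta N$ slack pairs whp. Reveal the first link of every node. These links form a spanning tree. If neither orientation of a link is slack, the membership of one end in $S$ and $T$ determines that of the other. Hence at most $\sum_{i\le2\delta N}\binom Ni4^{i+1}$ choices of $(S,T)$ can have at most $2\delta N$ slack pairs.

Fix one of them. The complement of $S$ contains $\Nb(T)$, so by Lemma~\ref{small} we may assume that it has at least $\eta_0N$ nodes. By Eq.~\eqref{w1}, each of the last $\eta_0N/2$ nodes, independently and with probability at least $c$, has exactly one of its first two targets in $S$. Such a node is outside $T$ and forms a slack pair with the other target. Chernoff's bound and a union bound prove the claim for small $\delta$.

By Eq.~\eqref{positive} and uniform integrability, there is $b>0$ with the following property. For every $\varepsilon>0$, the parameters $t$ and $d$ in Section~\ref{upper} can be chosen so that whp at most $\delta N$ ordered pairs have weight below $b$, and $\sum_u|1-\ell_u|\le\varepsilon N$. Take $\varepsilon=b\delta/2$. Equation~\eqref{slack} gives the lemma with $c_0=b\delta/2$.
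\end{proof}

\subsection{Removal of rows and columns}

Choose $L=o(N)$ with $L\ge\sqrt N$, and put $n=N-L$. We let $L/N$ tend to zero so slowly that the error in Lemma~\ref{rank} for $G_n$ is $o(L)$. Lemmas~\ref{small} and \ref{large} also apply with $n$ in place of $N$.

\begin{lemma}\label{generic}
Given $G_n$ and the $\xi_j$, draw $O(L)$ independent samples from $\pi_n$, and let $H$ be the set of their values. Whp only $o(L)$ samples share a value with another, and uniformly over $R,D\subseteq H$,
\[
\dim\{v\in\mathbb R^n:\ \supp(A_nv)\subseteq R,\ v|_D=0\}\le(|R|-|D|)_++o(L).
\]
\end{lemma}

\begin{proof}
Call a sample \emph{crowded} if another lies within distance two of it. Only $O(n/\Delta)$ nodes have degree above $\Delta$ or $\pi_n$-mass above $\Delta/n$. By uniform integrability and Eq.~\eqref{w1}, the nodes within distance two of these have arbitrarily small total mass whp when $\Delta$ is large. Around any other node, the ball of radius two has mass $O(\Delta^3/n)$. Since $L=o(n)$, whp only $o(L)$ samples are crowded.

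Each node is adjacent to at most one uncrowded sample. Lemma~\ref{small} thus gives
\begin{equation}\label{robust}
|\Nb(S)\setminus H|\ge|S|-o(L)\qquad\text{for }|S|\le\eta_0n .
\end{equation}
Now let $S$ be any set disjoint from $D$, and put $T=[n]\setminus(R\cup\Nb(S))$. By Lemma~\ref{rank}, we must bound
\[
|S|-|\Nb(S)\setminus R|=|S|+|T|+|R|-n .
\]
If $|S|\le\eta_0n$, this is at most $o(L)$ by Eq.~\eqref{robust}. If $|T|\le\eta_0n$, it is at most $|R|-|D|+o(L)$, by Eq.~\eqref{robust} for $T$ and the disjointness of $S$, $D$ and $\Nb(T)\setminus D$. Otherwise it is negative by Lemma~\ref{large}.
\end{proof}

\subsection{Level sets of kernel vectors}

We next show that a kernel vector cannot take one value on a sizeable set of nodes. The argument compares the entropy of a star with that of a link, in the spirit of the inequalities for random regular graphs in \cite{BS}. Here the count of candidate vectors comes from Lemma~\ref{generic}. Since no other property of the network is needed, we give a general statement.

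Fix $\eta>0$, an integer $T\ge2$ and a function $\zeta=\zeta(M)=o(M)$, where $M$ runs through multiples of $m$. Let $A$ be a real square matrix, $\pi$ a probability on its indices and $R_0$ a set of indices. Draw $j_1,\dots,j_{TM}$ independently from $\pi$. The first $M$ samples are \emph{slots}, divided into consecutive \emph{blocks} of size $m$. The others are \emph{probes}. The sample is \emph{generic} if at most $\zeta$ samples share a value with another and
\begin{equation}\label{mds}
\dim\{v:\ \supp(Av)\subseteq R_0\cup R,\ v|_D=0\}\le(|R|-|D|)_++\zeta
\end{equation}
for all $R,D\subseteq\{j_1,\dots,j_{TM}\}$.

Define the linear forms $a_h(v)=v_{j_h}$ and $b_h(v)=(Av)_{j_h}$. A block is \emph{balanced} for $v$ if its $a_h(v)$ sum to zero and its $b_h(v)$ are all equal. Let $\mathcal U=\{v:\supp(Av)\subseteq R_0\cup\{j_1,\dots,j_M\}\}$. Call $v\in\mathcal U$ \emph{flat} if
\begin{itemize}
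\item[(F1)] all but at most $\zeta$ blocks are balanced;
\item[(F2)] $a_h(v)$ takes a common value on at least $M$ probes;
\item[(F3)] $a_h(v)\ne0$ on at least $\eta M/8$ of the first $\lfloor M/4\rfloor$ probes.
\end{itemize}

\begin{lemma}\label{flat}
There is $c>0$ such that, for large $M$ and all $A,\pi,R_0$, the probability that the sample is generic and a flat vector exists is at most $e^{-cM}$.
\end{lemma}

\begin{proof}
Otherwise this event has probability $e^{-o(M)}$ along some sequence. Choose a flat $v$ for each of its outcomes. List distinct reals $t_1,t_2,\dots$ in nonincreasing order of frequency among the $2M$ slot values $a_h(v),b_h(v)$, padding with unused reals. For fixed $K$, label a value $i$ if it equals $t_i$ with $i\le K$, and $*$ otherwise. The list of these labels is the \emph{$K$-pattern}.

A $K$-pattern is determined by which of $2KM$ linear forms in $(v,t_1,\dots,t_K)$ vanish. On a space of dimension $d$, such a vanishing set is determined by a spanning subset of at most $d$ forms. The space therefore yields at most
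\begin{equation}\label{patterns}
\sum_{i\le d}\binom{2KM}{i}
\end{equation}
patterns, which is $e^{o(M)}$ if $d=o(M)$.

In Steps 1 and 3 we condition on the probes and view the slots as a uniformly random arrangement of $M$ fixed items. Genericity, the space $\mathcal U$ and (F2) do not depend on the arrangement. By (F2) and Eq.~\eqref{mds}, $v$ lies in one of at most $2^{TM}$ fixed subspaces $\mathcal W\subseteq\mathcal U$ of dimension $o(M)$.

\emph{Step 1: few values are starred.} Fix $\delta\in(0,1/4)$, a space $\mathcal W$ and $\lceil\delta M/m\rceil$ blocks. Reveal these blocks in turn, each time replacing $\mathcal W$ by the subspace on which the block is balanced. Call $a_h$ \emph{rare} if its restriction to the current $\mathcal W$ agrees with at most $2M/K$ of $a_1,\dots,a_M$, and define rare $b_h$ likewise. A form with a starred value at some $v\in\mathcal W$ is rare.

Suppose that all the chosen blocks are balanced for some $v\in\mathcal W$ and contain starred values. Then each block either lowers the dimension, or is balanced on the whole current space and contains a rare form. Given $m-1$ items of a block, balance determines both restricted forms of the remaining item. At least $M/2$ items are unused, so the second alternative has conditional probability at most $8m/K$. The probability of such a configuration anywhere is thus at most
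\[
2^{TM}\,4^{M/m}\,(8m/K)^{\delta M/m-o(M)},
\]
which is below $e^{-M}$ when $K$ is large in terms of $\delta$.

\emph{Step 2: a limiting block.} Let $K_M\to\infty$ slowly. By the pigeonhole principle, we can restrict our event, keeping probability $e^{-o(M)}$, so that two things are deterministic: the empirical law of the $K_M$-labelled blocks, and the set of integer relations among $t_1,\dots,t_{K_M}$ with coefficients bounded by $K_M$. Pass to a subsequence on which the empirical laws converge for every fixed $K$, and each relation eventually holds or eventually fails.

Order each block uniformly at random. By Step 1 and (F1), the limit is a probability law of labels $((\alpha_1,\beta),\dots,(\alpha_m,\beta))$, in which the $\alpha_i$ are exchangeable given $\beta$. Regard the labels as elements of the free abelian group on $\{1,2,\dots\}$ modulo the relations that eventually hold. This group is torsion-free, distinct labels remain distinct in it, and
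\begin{equation}\label{sum}
\alpha_1+\dots+\alpha_m=0 .
\end{equation}

\emph{Step 3: the limiting block is constant.} Write $H$ for entropy. Let $\mathcal D$ be the relative entropy of the block law with respect to the product of its $m$ slot marginals. Let $\mathcal D_K$ be the same quantity for $K$-labels, so that $\mathcal D_K\uparrow\mathcal D$. By Eq.~\eqref{sum} and the chain rule,
\begin{equation}\label{cost}
\mathcal D\ge(m-1)H(\beta)+H(\alpha_1\mid\beta).
\end{equation}
When $\mathcal D$ is finite, equality requires $\alpha_1,\dots,\alpha_{m-1}$ to be independent given $\beta$.

Consider the $K$-patterns, indexed by items, that have the prescribed empirical slot law and arise from some $v\in\mathcal U$ satisfying (F2). Let $P_{K,M}$ be their largest number over generic samples, and put
\[
r=\limsup_{K\to\infty}\,\limsup_{M\to\infty}M^{-1}\ln P_{K,M}.
\]
By Eq.~\eqref{patterns}, $r\le T\ln2$. By Stirling's formula and convexity of relative entropy, a random arrangement gives a fixed pattern the prescribed block law with probability at most $\exp(-M\mathcal D_K/m+o(M))$. Since our event has probability $e^{-o(M)}$, we conclude that
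\begin{equation}\label{lower}
\mathcal D\le mr .
\end{equation}
In particular, $H(\beta)$ and $H(\alpha_1)$ are finite. The ordering of the labels gives $\PP(\alpha_1=i)+\PP(\beta=i)\le2/i$, so the logarithms of the labels have finite mean. Hence $\varepsilon_K=\PP(\alpha_1>K)+\PP(\beta>K)$ satisfies $\varepsilon_K\ln K\to0$.

We now count the patterns in two ways. First, record all the $b$-labels. There are at most $\exp(MH(\beta)+o(M))$ such records. Second, split the items into two fixed halves, and record both labels on a half of smaller empirical entropy. By concavity there are at most $\exp(MH(\alpha_1,\beta)/2+o(M))$ such records. In both cases, Eq.~\eqref{mds} shows that the unstarred entries confine $(v,t_1,\dots,t_K)$ to a space of dimension at most $(\varepsilon_K+o(1))M$. By Eq.~\eqref{patterns}, each record extends to at most $\exp(M\varepsilon_K\ln(2eK/\varepsilon_K)+o(M))$ patterns. Letting $K\to\infty$,
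\begin{equation}\label{two}
r\le H(\beta),\qquad 2r\le H(\beta)+H(\alpha_1\mid\beta).
\end{equation}

Add $m-2$ times the first inequality to the second, and compare with Eqs.~\eqref{cost} and \eqref{lower}. All of them must be equalities. Therefore $H(\beta)=H(\alpha_1\mid\beta)$, and $\alpha_1,\dots,\alpha_{m-1}$ are independent given $\beta$.

Condition on $\beta$ and put $\alpha'=\alpha_2+\dots+\alpha_{m-1}$. By Eq.~\eqref{sum}, $H(\alpha_1+\alpha')=H(\alpha_m)=H(\alpha_1)$, so $\alpha_1+\alpha'$ is independent of $\alpha'$. The law of $\alpha_1$ is then invariant under translation by the difference of any two values of $\alpha'$. In a torsion-free group, no nonzero translation preserves a probability law. So $\alpha'$ is constant, and hence so are the $\alpha_i$, which vanish by Eq.~\eqref{sum}. It follows that $H(\beta)=H(\alpha_1\mid\beta)=0$. Thus, on our event, there is a real $t$ with $(a_h(v),b_h(v))=(0,t)$ for all but $o(M)$ slots.

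\emph{Step 4: a constant block is too unlikely.} Pair the last $\lfloor M/4\rfloor$ slots with the first $\lfloor M/4\rfloor$ probes. Condition on the sample up to the order within each pair. These orders are independent fair coins.

Choose the exceptional unpaired slots, in $e^{o(M)}$ ways. Outside $R_0$, the vector $Av$ is supported on a known set of at most $5M/4$ indices. Both $a_h=0$ and $b_h=t$ hold on $3M/4-o(M)$ known slots. By Eq.~\eqref{mds}, $(v,t)$ lies in a space of dimension $o(M)$ that does not depend on the coins. So the set $Q$ of paired items with $(a_h,b_h)=(0,t)$ has only $e^{o(M)}$ possible values.

By (F3), at least $\eta M/9$ pairs have exactly one item in $Q$. In all but $o(M)$ such pairs, that item must be the slot. For fixed $Q$ this has probability at most $2^{-\eta M/9+o(M)}$. Our event is therefore exponentially unlikely, a contradiction.
\end{proof}

We apply this to the last $L$ nodes of the network.

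\begin{lemma}\label{levels}
Fix $\eta>0$. Whp the following holds for every $k\in[n+L/4,N]$. If $v\ne0$, and $A_kv=0$ or $A_kv=e_j-e_{j'}$ for some $j\ne j'$, then $\pi_k\{i:v_i=t\}\le2\eta$ for every real $t$.
\end{lemma}

\begin{proof}
We may take $\eta$ small. If $|\supp v|\le\eta_0N$, Lemma~\ref{small} gives two equal nonzero entries of $A_kv$, which is impossible. So $\pi_n(\supp v\cap[n])\ge\eta$ by Eq.~\eqref{w1}. That equation also gives $\pi_k([k]\setminus[n])=o(1)$. It remains to exclude a level set of $\pi_n$-mass at least $\eta$.

Call a node after $n$ \emph{regular} if it has no link to another node after $n$. Whp all but $o(L)$ are regular. Condition on the $\xi_j$, on $G_n$, on the set of regular nodes and on the targets of the other late nodes. The targets of the regular nodes are then independent with law $\pi_n$. Take as slots the targets of the regular nodes up to $k$, one block per node, so that $M\asymp L$. Let $T=1+\lceil2/\eta\rceil$, and take the probes from a single independent sample used for all $k$. Let $R_0\subseteq[n]$ consist of the targets of the irregular nodes and the at most two points of $\supp(A_kv)\cap[n]$. Since $|R_0|=o(L)$, Lemma~\ref{generic} shows that whp the sample is generic for $A=A_n$, with a suitable $\zeta$, simultaneously for all $k$ and all choices of these two points.

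Suppose that an offending $v$ exists at time $k$, and choose it without looking at the probes. Its restriction to $[n]$ lies in $\mathcal U$. Consider a regular node $i\le k$ outside $\supp(A_kv)$ whose targets are unrepeated and outside $R_0$. Row $i$ says that the $a_h$ of its block sum to zero, and the rows of its targets say that $b_h=-v_i$. This gives (F1). By Chernoff's bound, (F2) and (F3) fail with probability at most $e^{-cL}$. Since $L\ge\sqrt N$, Lemma~\ref{flat} and a union bound over $k$ and the two points finish the proof.
\end{proof}

\subsection{Addition of the last nodes}

We complete the proof of (c) with the decoupling and random walk argument of \cite{CTV}. Each new node changes the degeneracy by at most one. Say that step $k$ \emph{fails} unless $Z_{k+1}=\max(Z_k-1,0)$. Suppose that $G_k$ has the property in Lemma~\ref{levels}. Let $i_1,\dots,i_m$ be the targets of node $k+1$. With probability $1-o(1)$ they are distinct, and the new row is $y=e_{i_1}+\dots+e_{i_m}$.

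If $Z_k>0$, fix a nonzero kernel vector $v$. Conditioning on all targets but one gives $\PP(y\cdot v=0)\le2\eta$. When $y\cdot v\ne0$, the vector $y$ is outside the range of $A_k$, so the rank rises by two and the degeneracy falls by one.

If $Z_k=0$, the new matrix is singular exactly when $y^{\mathsf T}A_k^{-1}y=0$. Fix $i_3,\dots,i_m$ and take independent copies $i_1',i_2'$ of $i_1,i_2$. By Cauchy--Schwarz, applied twice, the fourth power of the probability of vanishing is at most the probability of vanishing for all four combinations of these targets. Taking the alternating sum of the four equations,
\[
\PP(y^{\mathsf T}A_k^{-1}y=0)^4\le\PP\bigl((e_{i_1}-e_{i_1'})^{\mathsf T}A_k^{-1}(e_{i_2}-e_{i_2'})=0\bigr)\le2\eta+o(1).
\]
The last inequality is the level set property of $v=A_k^{-1}(e_{i_2}-e_{i_2'})$.

In either case, the step fails with conditional probability at most $\rho=(3\eta)^{1/4}$ for large $N$. Lemma~\ref{generic} with $R=D=\emptyset$ gives $Z_n=o(L)$. So the degeneracy at time $n+\lceil L/4\rceil$ is at most $L/4+o(L)$, with about $3L/4$ steps remaining. If $Z_N>0$, then for some $r\ge1$ at least $r/4$ of the last $r$ steps fail. To see this, count from the last visit to zero in this period, or from its start if there is no such visit. Therefore
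\[
\PP(Z_N>0)\le o(1)+\sum_{r\ge1}2^r\rho^{r/4}.
\]
Letting $N\to\infty$ and then $\eta\to0$ proves part (c). \qed

\section{Conclusion and Other Directions}

The zero degeneracy of BA networks has two regimes. For $\langle k\rangle=2,4,6$ it is proportional to $N$, with a density determined by Eq.~\eqref{bvp}. For $\langle k\rangle\ge8$ there is whp no linear dependence among the rows of the adjacency matrix, and hence no complete or partial duplication of any size. The degree exponent equals $3$ in all cases, so a power-law tail does not by itself produce zero eigenvalues.

Our proof uses the urn representation of the sequential model, and we have not extended it to other attachment rules. It also gives no rate for the singularity probability and no bound on the smallest eigenvalue in absolute value. Lemma~\ref{flat} holds for arbitrary matrices satisfying Eq.~\eqref{mds}, so it may be useful for other growing networks. A natural next question is the degeneracy at $-1$, also discussed in \cite{SJ}, for which the comparison with matchings in Lemma~\ref{rank} would need a replacement.

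\end{document}
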